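\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Mats}{\operatorname{S}}
\newcommand{\Mata}{\operatorname{A}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\car}{\operatorname{char}}
\newcommand{\ov}{\overline}
\renewcommand{\setminus}{\smallsetminus}
\def\K{\mathbb{K}}
\def\F{\mathbb{F}}
\def\calS{\mathcal{S}}
\def\eps{\varepsilon}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{ex}[Rem]{Example}

\title{Optimal bounds for range-compatible homomorphisms on spaces of symmetric or alternating matrices}
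\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A map on a space of matrices is range-compatible when it sends each matrix into its own column space, and local when it has the form $M\mapsto Mv$. De Seguins Pazzis determined the range-compatible group homomorphisms on the spaces of $n$ by $n$ symmetric matrices of codimension at most $n-2$, and on the spaces of alternating matrices of codimension at most $n-3$. He proposed bounds about twice as large for linear maps.

We settle these questions over every field $\K$. For alternating matrices, all range-compatible linear maps are local up to codimension $2n-6$ if $\#\K>2$, and $2n-7$ if $\#\K=2$. For symmetric matrices, the conjectured bound $2n-4$ holds in characteristic not $2$, with the single exception $n=\#\K=3$. It fails in characteristic $2$, and for $\#\K>2$ we show that one family of maps accounts for the failure. We also classify the range-compatible group homomorphisms up to a codimension that lies between $2n-7$ and $2n-4$ according to the case. All the bounds are optimal for every field and every $n\geq4$.
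\end{abstract}

\section{Introduction}

\subsection{Notation}

Let $\K$ be a field. We write $\Mat_{n,p}(\K)$ for the space of $n$ by $p$ matrices, $\Mats_n(\K)$ for the space of symmetric $n$ by $n$ matrices, and $\Mata_n(\K)$ for the space of alternating ones (skew-symmetric with zero diagonal). The diagonal of a square matrix $M=(m_{i,j})$ is the vector $\Delta(M)\in\K^n$, and $\Delta(M)^\alpha$ is obtained by applying $\alpha:\K\to\K$ to its entries. For matrix spaces $\mathcal A$ and $\mathcal B$, the space $\mathcal A\oplus\mathcal B$ consists of the block-diagonal matrices with blocks $A\in\mathcal A$ and $B\in\mathcal B$, and $\mathcal A\coprod\mathcal B$ consists of the matrices $[A\;B]$.

A homomorphism is an additive map. Lines, planes and hyperplanes are linear subspaces unless they are called affine. Subspaces are independent when their sum is direct.

\subsection{The problem}

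Let $\calS$ be a linear subspace of $\Mat_{n,p}(\K)$. A map $F:\calS\to\K^n$ is \textbf{range-compatible} if $F(M)\in\im M$ for all $M\in\calS$. The maps $M\mapsto Mv$, with $v\in\K^p$, have this property and are called \textbf{local}. These notions come from de Seguins Pazzis's work on spaces of matrices of bounded rank \cite{class}. In \cite{RC1} he proved that all range-compatible linear maps are local when $\calS$ has codimension at most $2n-3$ in $\Mat_{n,p}(\K)$ (at most $2n-4$ if $\#\K=2$), and he classified the range-compatible homomorphisms in that range.

Symmetric matrices carry further examples. In characteristic $2$, a homomorphism $\alpha:\K\to\K$ is \textbf{root-linear} if $\alpha(\lambda^2a)=\lambda\alpha(a)$ for all $\lambda,a$. On a subspace of $\Mats_n(\K)$ in characteristic $2$, we call \textbf{standard} the maps $M\mapsto Mv+\Delta(M)^\alpha$ with $\alpha$ root-linear. They are range-compatible \cite{RC1}. In other characteristics, and for subspaces of $\Mata_n(\K)$, standard means local. If $\#\K>2$, a standard linear map is local.

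\begin{theo}[de Seguins Pazzis, Theorems 1.5 and 1.7 of \cite{RCsym}]\label{known}
Let $\calS$ be a subspace of $\Mats_n(\K)$ of codimension at most $n-2$, or a subspace of $\Mata_n(\K)$ of codimension at most $n-3$. Then all range-compatible homomorphisms on $\calS$ are standard.
\end{theo}

For linear maps, Remark 1 of \cite{RCsym} conjectures that localness persists up to codimension $2n-4$ in $\Mats_n(\K)$ when $\#\K>2$, with possible exceptions over very small fields. For $\Mata_n(\K)$, the same article suggests the bounds $2n-6$ if $\#\K>2$ and $2n-7$ if $\#\K=2$. Theorem \ref{known} has been applied in \cite{rank}, and the case of full spaces has recently been extended to Hermitian matrices \cite{Herm}. To our knowledge its bounds have not been improved.

\subsection{Main results}

Two kinds of maps appear as soon as the bounds of Theorem \ref{known} are exceeded. The first one is taken from \cite{RC1}.

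\begin{Def}
Suppose that $\dim\calS u=1$ for some $u\in\K^n$. The maps $M\mapsto\alpha(Mu)$, where $\alpha$ is a group endomorphism of $\calS u$, are said to have \textbf{Type 1}.
\end{Def}

Such a map is range-compatible, and it is local if and only if it is linear.

\begin{Def}
Suppose that $\car\K=2$, $\calS\subset\Mats_n(\K)$ and $\dim\Delta(\calS)=1$. Let $I(\calS)$ be the intersection of the ranges of the non-alternating matrices of $\calS$. The maps $M\mapsto G(\Delta(M))$, where $G:\Delta(\calS)\to I(\calS)$ is a homomorphism, are said to have \textbf{diagonal type}.
\end{Def}

These are exactly the range-compatible homomorphisms that vanish on the hyperplane $\calS\cap\Mata_n(\K)$ of $\calS$. If $\K$ is perfect and $\calS$ has codimension at most $2n-4$, then $I(\calS)$ is the line formed by the entrywise square roots of the vectors of $\Delta(\calS)$ (Proposition \ref{degenerate}).

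\begin{theo}\label{symhom}
Let $\calS$ be a subspace of $\Mats_n(\K)$ of codimension $c$, and $F$ be a range-compatible homomorphism on $\calS$.
\begin{enumerate}[(a)]
\item If $\car\K\neq2$, $(n,\#\K)\neq(3,3)$ and $c\leq2n-4$, then $F$ is local, or is the sum of a local map and a map of Type 1.
\item If $\car\K=2$, $\#\K>2$ and $c\leq2n-5$, then $F$ is standard, or is the sum of a standard map and a map of Type 1 or of diagonal type.
\item If $\#\K=2$ and $c\leq2n-6$, then $F$ is standard.
\end{enumerate}
\end{theo}

\begin{theo}\label{symlin}
Assume that $\#\K>2$ and $(n,\#\K)\neq(3,3)$. Let $\calS$ be a subspace of $\Mats_n(\K)$ of codimension at most $2n-4$. If $\car\K=2$ and $\dim\Delta(\calS)=1$, every range-compatible linear map on $\calS$ is the sum of a local map and a linear map of diagonal type. In all other cases, every range-compatible linear map on $\calS$ is local.
\end{theo}

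Neither exception can be removed.

\begin{ex}
Let $\car\K=2$ and $n\geq2$. The symmetric matrices whose first $n-1$ diagonal entries vanish form a space of codimension $n-1$. If $M$ belongs to it and $Mx=0$, then $m_{n,n}x_n^2=x^TMx=0$, so $x^T\Delta(M)=0$. Thus the linear map $\Delta$ is range-compatible on this space. It is not local, being non-zero and vanishing on $\Mata_n(\K)$. Hence the conjecture of \cite{RCsym} fails for all $n\geq3$ over every field of characteristic $2$.
\end{ex}

\begin{ex}
Over $\F_3$, consider the following linear map $F$ on a subspace of codimension $2$ of $\Mats_3(\F_3)$:
$$M=\begin{bmatrix}a_0&a_1&a_2\\a_1&a_2&a_3\\a_2&a_3&0\end{bmatrix}\longmapsto\begin{bmatrix}0\\a_3-a_1\\a_2\end{bmatrix}.$$
Suppose that $Mx=0$. If $x=(1,\lambda,\mu)$, then $a_2=-\lambda a_3$ and $a_1=(\lambda^2-\mu)a_3$, so $x^TF(M)=(\lambda-\lambda^3)a_3=0$. If $x=(0,1,\mu)$ then $F(M)=0$, and if $x=(0,0,1)$ then $a_2=0$. So $F$ is range-compatible. Its first entry shows that it is not local.
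\end{ex}

The next example shows that all four bounds above are optimal for $n\geq4$.

\begin{ex}
(i) Let $\mathcal U=\{M\in\Mats_2(\K):m_{2,2}=0\}$. By Remark 1 of \cite{RCsym}, the space $\mathcal U\oplus\Mats_{n-2}(\K)$, of codimension $2n-3$, carries a non-local range-compatible linear map. This deals with Theorems \ref{symhom}(a) and \ref{symlin}.

(ii) In characteristic $2$, take a root-linear $\alpha\neq0$. The space $\Mats_2(\K)\oplus\Mats_{n-2}(\K)$ has codimension $2n-4$ and carries no map of Type 1 or of diagonal type. On it, $M\mapsto(\alpha(m_{1,1}),\alpha(m_{2,2}),0,\dots,0)$ is range-compatible and is not standard.

(iii) Over $\F_2$, the equations
$$m_{i,i}=m_{i,1}=m_{i,2}\quad(1\leq i\leq n-2),\qquad m_{n-1,n-1}+m_{n-1,2}=m_{n,n}+m_{n,1}$$
define a subspace of $\Mats_n(\F_2)$ of codimension $2n-5$. Add $\Delta(M)$ to each of the first two columns of $M$. The resulting vectors lie in $\im M$, vanish outside the last two rows, and form there a symmetric $2$ by $2$ matrix. The diagonal of that matrix lies in its range, so
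$$F:M\mapsto(0,\dots,0,\;m_{n-1,n-1}+m_{n-1,1},\;m_{n,n}+m_{n,2})$$
is range-compatible. Each of the last two rows of $M$ takes all values. An identity $F(M)=Mv+\lambda\Delta(M)$ would therefore give both $v_1=1$ and $v_1=0$.
\end{ex}

For alternating matrices, the bounds suggested in \cite{RCsym} hold without exception.

\begin{theo}\label{alt}
Let $\calS$ be a subspace of $\Mata_n(\K)$ of codimension $c$.
\begin{enumerate}[(a)]
\item Assume that $c\leq2n-6$, and that $c\leq2n-7$ if $\#\K=2$. Then every range-compatible linear map on $\calS$ is local.
\item Assume that $c\leq2n-6$, and that $c\leq2n-7$ if $\car\K=2$. Then every range-compatible homomorphism on $\calS$ is local, or is the sum of a local map and a map of Type 1.
\end{enumerate}
\end{theo}

These bounds are also optimal for $n\geq4$. Section 1.3 of \cite{RCsym} gives a non-local range-compatible linear map in codimension $2n-5$ over every field. Its example over $\F_2$ extends to all fields of characteristic $2$. Take the alternating matrices whose first two columns vanish outside rows $3$ and $4$ and form a symmetric block there. This space has codimension $2n-6$ and carries no map of Type 1. For a root-linear $\alpha\neq0$, the map $M\mapsto(0,0,\alpha(m_{3,1}),\alpha(m_{4,2}),0,\dots,0)$ is range-compatible and non-local.

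\subsection{Strategy and structure of the article}

We work with the space $W$ of linear equations of $\calS$, viewed inside the symmetric or exterior square of $\K^n$. The degree of a vector $x$ is the number of independent equations that are divisible by $x$. Our main tool is a counting lemma: if almost all vectors have degree at least $d$, then $\dim W$ is at least about $dn$. Applied in the quotient by a vector $x$ of degree $0$, it yields many planes through $x$ that carry at most one equation. We compute $F$ on those planes and glue the results. This replaces the induction on the number of rows used in \cite{RC1,RCsym}. From those articles we borrow the projection and splitting techniques and the idea of studying the orthogonal of $\calS$. We also use Theorem \ref{known}.

Section \ref{tools} contains the tools. Section \ref{secdeg} treats the degenerate spaces, which include all those carrying maps of Type 1 or of diagonal type. Section \ref{seczero} produces vectors and planes of degree $0$ for the other spaces. Sections \ref{secsym} and \ref{secalt}, which are independent of each other, finish the proofs for symmetric and for alternating matrices.

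\section{Duality and counting techniques}\label{tools}

\subsection{The dual setting}

Set $V=\K^n$. In the symmetric case, let $\eps=0$ and let $V^{(2)}$ be the degree $2$ part of the symmetric algebra of $V$. In the alternating case, let $\eps=1$ and $V^{(2)}=\Lambda^2V$. The product is written $xy$ in both cases, and $PQ$ is the span of the products of vectors of $P$ by vectors of $Q$. Put
$$\nu:=n-\eps.$$
We have $\dim xV=\nu$ for $x\neq0$, and $xV\cap yV=\K xy$ for non-collinear $x,y$. For a subspace $Q$, we identify $QV/Q^{(2)}$ with $Q\otimes(V/Q)$.

We view a matrix $s$ as the linear form $xy\mapsto x^Tsy$ on $V^{(2)}$. Let $W\subset V^{(2)}$ be the orthogonal of $\calS$. Then $c:=\dim W$ is the codimension of $\calS$, and $V^{(2)}/W$ is the dual of $\calS$. Set
$$N(x):=\{v\in V:xv\in W\},\qquad\deg Q:=\dim(W\cap QV),\qquad\deg x:=\deg\K x.$$
Degrees are only considered for non-zero vectors, and $\deg x=\dim N(x)-\eps$.

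A quotient $\ov V=V/P$ is always equipped with the image $\ov W$ of $W$ in $\ov V^{(2)}=V^{(2)}/PV$. Thus
$$\dim\ov W=\dim W-\deg P,\qquad\deg\ov z=\deg(P+\K z)-\deg P.$$
If $P=\K x$ and $z\notin N(x)\cup\K x$, then $\deg\ov z\geq\deg z$.

From now on, $F$ is a range-compatible homomorphism on $\calS$. For $x\in V$, let $\varphi(x)$ be the homomorphism $s\mapsto x^TF(s)$. It depends linearly on $x$. Range-compatibility means that each $\varphi(x)$ vanishes on $\calS_x:=\{s\in\calS:s(xV)=0\}$. So, if $F$ is linear, $\varphi$ is a linear map $V\to V^{(2)}/W$ such that
$$\varphi(x)\in xV\pmod W\quad\text{for all }x\in V.$$
We often write elements of $V^{(2)}$ for their classes modulo $W$. Local maps correspond to $\varphi(x)=xv$, and standard ones to $\varphi(x):s\mapsto s(xv)+\alpha(s(x^2))$.

In the symmetric case in characteristic $2$, let $\Sigma$ be the $n$-dimensional span of the squares. Then $V^{(2)}/\Sigma=\Lambda^2V$ and $xV\cap\Sigma=\K x^2$. The image $W^a$ of $W$ in $\Lambda^2V$ is the orthogonal of $\calS\cap\Mata_n(\K)$. We write $\deg^a$ and $N^a$ for the notions attached to $W^a$. One has $\deg^ax\geq\deg x-1$, and $\deg^ax\geq\deg x$ if $x^2\notin W$.

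\begin{Def}
The \textbf{multipliers} are the non-zero vectors of $V$, together with:
\begin{itemize}
\item in the symmetric case in characteristic $2$, a symbol $\delta$, with $x\delta:=x^2$;
\item in the symmetric case over $\F_2$, the symbols $\delta+y$ for $y\in V$, with $x(\delta+y):=x^2+xy$.
\end{itemize}
For a multiplier $e$, let $Ve$ be the span of the elements $xe$. Let $N(e)$ be the subspace $\{x:xe\in W\}$, and set $L(e):=(Ve+W)/W$. We call $\calS$ \textbf{degenerate} if $\dim L(e)\leq1$ for some multiplier $e$.
\end{Def}

Note that $\dim L(u)=\dim\calS u$ for $u\in V$, and $\dim L(\delta)=\dim\Delta(\calS)$.

\subsection{Restriction to planes}\label{planes}

We use the following facts from Section 2 of \cite{RC1}.
\begin{itemize}
\item For a subspace $Q$ of $V$, the map $F$ induces a range-compatible homomorphism on the space $\calS_{|Q}$ of restrictions to $Q\times V$ of the bilinear forms in $\calS$. In particular, each entry of $F(s)$ is an additive function of the corresponding row of $s$.
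\item A range-compatible homomorphism on $\mathcal A\coprod\mathcal B$ has the form $[A\;B]\mapsto f(A)+g(B)$, where $f$ and $g$ are range-compatible homomorphisms.
\item All range-compatible homomorphisms on $\Mat_{2,p}(\K)$ are local.
\end{itemize}
Also, a range-compatible linear map on a $1$-dimensional space is clearly local.

Let $Q$ be a plane with $W\cap QV=\K w$, where $w=0$ or $w\notin Q^{(2)}$. Let $\mathcal B$ be $\Mats_2(\K)$ or $\Mata_2(\K)$, according to the case. In suitable bases, and up to a factor $\coprod\Mat_{2,p}(\K)$, the space $\calS_{|Q}$ is:
\begin{enumerate}[(P1)]
\item $\mathcal B$, if $w=0$;
\item $\mathcal B\coprod\Mats_2(\K)$, if $w=tu-yv$ with $(t,y)$ a basis of $Q$ and $u,v$ independent modulo $Q$;
\item $\mathcal B\coprod(\{0\}\times\K)$, if $w=tu$ with $t\in Q\setminus\{0\}$ and $u\notin Q$;
\item the space of all matrices $\begin{bmatrix}a_0&a_1&a_2\\a_1&a_2&a_3\end{bmatrix}$, in the symmetric case, if $w=tu-y^2$ with $(t,y)$ a basis of $Q$ and $u\notin Q$. The rows are indexed by $t,y$ and the columns by $t,y,u$.
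\end{enumerate}
Up to scaling $w$, this list is exhaustive. Indeed, if the image of $w$ in $Q\otimes(V/Q)$ has rank $2$ we are in case (P2). If it has rank $1$, with left factor $t$, then $w\in tV+\K y^2$ for any choice of $y\in Q\setminus\K t$.

Over $\F_2$ we shall also need to go from a plane to a $3$-dimensional space.

\begin{lemma}\label{four}
Let $\#\K=2$. Let $P$ be a plane of degree $0$ on which $\varphi$ vanishes. Let $z\in V$ satisfy $\varphi(z)\neq0$ and $\deg\ov z\leq2$ in $V/P$. Then $\deg\ov z=2$, and $\varphi(z)=(z+p)(z+p')$ for some distinct $p,p'\in P$.
\end{lemma}

\begin{proof}
Put $Q=P+\K z$. For each $p\in P$, represent $\varphi(z)=\varphi(z+p)$ by a product $w_p=(z+p)v_p$. These four products lie in one coset of $W\cap QV$, a space of dimension $\deg\ov z$. Two of them that are congruent modulo $PV$ are equal, since $\deg P=0$.

Suppose that they are pairwise distinct. Then they fill the coset, and their sum is zero. Projecting to $Q\otimes(V/Q)$ shows that the $v_p$ are all congruent modulo $Q$. Two of them are then congruent modulo $P$, so the corresponding products are congruent modulo $PV$, a contradiction. Hence $w_p=w_{p'}=(z+p)(z+p')$ for some $p\neq p'$.

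No $w_p$ is divisible by three vectors of $z+P$. If $\deg\ov z\leq1$, the $w_p$ therefore take exactly two values, each a product of two vectors of $z+P$. These values are congruent modulo $PV$, again a contradiction.
\end{proof}

\subsection{The counting lemma}

\begin{Def}
Let $H\neq\{0\}$ be a subspace of $V$, and $X\subsetneq H$ be a non-empty union of subspaces. We call $X$ \textbf{thin} in $H$ if every plane of $H$ that is not included in $X$ has at least $3-\eps$ lines that are not included in $X$. In the alternating case, we also call thin the union of two independent proper subspaces.
\end{Def}

The last clause adds something only over $\F_2$. A proper subspace is thin if $\#\K\geq3-\eps$, and the union of two proper subspaces is thin if $\#\K\geq4-\eps$.

\begin{Rem}\label{elem}
We record three elementary facts.
\begin{enumerate}[(i)]
\item If $f,g$ are linear maps and $g$ is injective, the kernels of the maps $f+\lambda g$ are independent. Any family of independent proper subspaces is covered by two independent proper subspaces.
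\item Over $\F_2$, let $A,B$ be proper subspaces of $H$. Then $H\setminus(A\cup B)$ includes $H_1\setminus H_2$ for some subspaces $H_2\subsetneq H_1\subset H$ with $\dim H_1\geq\dim H-1$. (Take non-zero forms $f,g$ vanishing on $A,B$ respectively, and consider the set $f=g=1$.)
\item If $H'\subsetneq H$ are subspaces, then in any non-zero quotient of $H$ the image of $H\setminus H'$ includes the complement of a proper subspace.
\end{enumerate}
\end{Rem}

\begin{lemma}[Counting Lemma]\label{count}
Assume that $\#\K\geq3-\eps$. Let $H$ be a subspace of dimension $h+\eps$, let $X$ be thin in $H$, and let $d\geq1$. If $\deg z\geq d$ for all $z\in H\setminus X$, then
$$\dim W\geq dh-\binom d2.$$
In the symmetric case in characteristic not $2$, it suffices that each $z\in H\setminus X$ satisfy $\deg z\geq d$ or $z^2\in W$.
\end{lemma}

\begin{proof}
We use induction on $\dim H$. Suppose first that no $x\in H\setminus X$ satisfies both $\deg x\geq d$ and $xH\not\subset W$. We claim that $H^{(2)}\subset W$. In the alternating case, this holds because $H\setminus X$ spans a subspace of codimension at most $1$ in $H$. In the symmetric case in characteristic $2$, it holds because $H\setminus X$ spans $H$. In the remaining case, $W$ contains the squares of all vectors of $H\setminus X$. Each plane $Q\subset H$ through a fixed such vector has three lines outside $X$, whose squares span $Q^{(2)}$. So $W$ contains all squares of vectors of $H$, and the claim follows. We conclude because $\dim H^{(2)}=\binom{h+1}2\geq dh-\binom d2$.

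Now let $x\in H\setminus X$ satisfy $\deg x\geq d$ and $xH\not\subset W$. If $h\leq1$, the bound $\dim W\geq d$ suffices. Otherwise, let $X'\subset H/\K x$ consist of $0$ and of the cosets included in $X\cup N(x)$. Every vector of $H/\K x$ outside $X'$ satisfies the hypothesis in $V/\K x$.

We check that $X'$ is thin. If $x\notin N(x)$, we are in the symmetric case. A non-zero coset then has at least two points outside $X$ and at most one in $N(x)$, so $X'=\{0\}$. If $x\in N(x)$, each coset lies in $N(x)$ or misses it. No coset lies in $X$, except at most one when $X$ is a union of two independent subspaces over $\F_2$. So $X'$ is the proper subspace $(N(x)\cap H)/\K x$, together with at most one line in that special case, in which $\dim H/\K x\geq2$.

By induction, $\dim W\geq d+d(h-1)-\binom d2$.
\end{proof}

The Counting Lemma fails in the symmetric case over $\F_2$ if proper subspaces are allowed as exceptional sets: take $W=V(\delta+y)$. Here is a substitute. We call $x$ \textbf{full} when $N(x)+\K x=V$.

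\begin{lemma}\label{count2}
Consider the symmetric case over $\F_2$.
\begin{enumerate}[(a)]
\item If $X\subsetneq H$ are subspaces and $\deg\geq1$ on $H\setminus X$, then $\dim W\geq\dim H-1$.
\item If $n\geq3$ and all vectors outside a proper subspace $X$ of $V$ are full, then $\dim W\geq\binom n2+1$.
\item If $\deg\geq2$ outside a proper subspace $X$ of $V$, then $\dim W\geq2n-2$. If equality holds, then $\dim X\geq2$, and every non-full $x\notin X$ satisfies $\deg x=2$ and $x^2\notin W$.
\item If $\deg\geq2$ outside $A\cup B$, where $A,B$ are proper subspaces of $V$ and $B\subset N(\delta)$, then $\dim W\geq2n-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $x\in H\setminus X$. If $H\subset N(x)+\K x$, then $\deg x\geq\dim H-1$. Otherwise use induction in $H/\K x$, outside the image of $N(x)\cap H$.

(b) Here $W^a=\Lambda^2V$, so it suffices to show that $W\cap\Sigma\neq\{0\}$. Suppose otherwise. For distinct $x,y\notin X$, the unique element of $W$ above $x\wedge y$ lies in $xV\cap yV$, so $xy\in W$. Take independent $x_1,x_2,x_3$ outside a hyperplane that includes $X$, and let $x_4$ be their sum. Then $x_1^2=x_1(x_2+x_3+x_4)\in W$, a contradiction.

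(c) We use induction on $n$. Necessarily $n\geq2$, and $\dim W=3$ if $n=2$. Let $n\geq3$.

If all vectors outside $X$ are full, (b) gives the bound, and equality forces $n=3$ and $\dim\calS=2$. In that situation $\dim\calS x\leq1$ for $x\notin X$, so the kernels of the three non-zero matrices of $\calS$ cover $V\setminus X$. These kernels contain at most five non-zero vectors: this is clear if at most one of them is a plane, and if two are planes the third is their intersection. Hence $\dim X\geq2$.

Otherwise, let $x\notin X$ be any non-full vector. In $V/\K x$ we have $\deg\geq2$ outside the image of $N(x)$, which is a proper subspace. So $\dim W\geq\deg x+2n-4$. If $\dim W=2n-2$, then $\deg x=2$, and by induction the vectors of degree at most $1$ in $V/\K x$ do not all lie on a line. It follows that $x\notin N(x)$. Each of these vectors is a coset $\{z,z+x\}$ included in $X\cup N(x)$ but not in $N(x)$, so it meets $X$. Thus $\dim X\geq2$.

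(d) Let $\tau=\dim N(\delta)$, so that $\dim W=\tau+\dim W^a$. If $\tau=n$, then $\deg^a\geq1$ outside $A\cup B$, and Remark \ref{elem}(ii) and the Counting Lemma give $\dim W^a\geq n-2$. If $\tau<n$, then $\deg^a\geq2$ outside $A\cup N(\delta)$. In the same way this gives $\dim W^a\geq2n-5$, which suffices if $\tau\geq2$. If $\tau\leq1$, that set is thin for $W^a$, so $\dim W^a\geq2n-3$.
\end{proof}

\section{Range-compatible homomorphisms on degenerate spaces}\label{secdeg}

\begin{prop}\label{degenerate}
Assume that $c\leq2\nu-4$, and that $c\leq2n-6$ in the symmetric case over $\F_2$. Let $e$ be a multiplier with $\dim L(e)\leq1$.
\begin{enumerate}[(a)]
\item If $e\in V$, then $F$ is standard or is the sum of a standard map and a map of Type 1. If moreover $F$ is linear and $\#\K>2$, then $F$ is local.
\item If $e=\delta$, then $F$ is local or is the sum of a local map and a map of diagonal type. If $\K$ is perfect and $\Delta(\calS)$ is spanned by a non-zero vector $(f_1^2,\dots,f_n^2)$, then $I(\calS)=\K f$, where $f=(f_1,\dots,f_n)$.
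\item If $\#\K=2$, then $F$ is standard.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The space $\calS_e$ is a space of forms on $\ov V=V/\K e$, with orthogonal $\ov W$, and $\dim\ov W\leq c-(\nu-1)\leq\nu-3$. By Theorem \ref{known}, $F$ is standard on $\calS_e$, and it is local there if it is linear and $\#\K>2$. After subtracting the map given by the same formula, we may assume that $F$ vanishes on $\calS_e$. We are done if $\calS_e=\calS$.

Otherwise $\calS_e$ is a hyperplane of $\calS$ and $H:=N(e)$ is a hyperplane of $V$. It suffices to prove that $\varphi$ vanishes on $H$, for then $F$ takes its values in $\calS e$ and has Type 1. Suppose not, and let $z\in H\setminus\K e$ with $\varphi(z)\neq0$. As $\varphi(z)$ vanishes on $\calS_z+\calS_e$, we have $\calS_z\subset\calS_e$, that is, $eV\subset zV+W$. Hence some product $zv$ lies in $(eV+W)\setminus W$. It is not in $eV$, because $zV\cap eV=\K ze\subset W$. So $\deg\ov z\geq1$.

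The image of $H$ in $\ov V$ has dimension at least $n-2$. Remark \ref{elem}(iii) and the Counting Lemma give $\dim\ov W\geq\nu-2$, a contradiction. In the symmetric case over $\F_2$, Lemma \ref{count2}(a) gives $\dim\ov W\geq n-3$, whereas $\dim\ov W\leq n-5$.

(b) We have $\dim W^a\leq c-(n-1)\leq n-3$. So $F$ is local on $\calS\cap\Mata_n(\K)$ by Theorem \ref{known}, which proves the first statement. For the second one, $H:=N(\delta)$ is the hyperplane $f^Tz=0$. It includes the kernel of every non-alternating $s\in\calS$, so $f\in I(\calS)$. Suppose that $g\in I(\calS)\setminus\K f$. For $z\in H$ with $g^Tz\neq0$, all matrices of $\calS_z$ are alternating. As in (a), some $zv$ lies in $(\Sigma+W)\setminus W$, and it is not in $\Sigma$ because $z^2\in W$. So $\deg^az\geq1$, and the Counting Lemma gives $\dim W^a\geq n-2$, a contradiction.

(c) Over $\F_2$, maps of Type 1 are local, and by (b) the only non-zero map of diagonal type is $\Delta$. This leaves the case $e=\delta+y$ with $y\neq0$. Put
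$$W^+=W+Ve,\qquad T=\Sigma+yV=Ve\oplus yV,\qquad J=\{z:zy\in W^+\}.$$
Let $\widetilde W$ be the image of $W$ in $V^{(2)}/T=\Lambda^2(V/\K y)$. Since $\dim W^+\leq2n-5$ and $\dim Ve=n-1$,
\begin{equation}\label{tilde}
\dim\widetilde W\leq n-4-\dim J.
\end{equation}
By Theorem \ref{known}, after subtracting a local map we may assume that $\varphi(V)\subset T$ modulo $W$. Call $z\notin\K y$ good when its class has degree $0$ for $\widetilde W$. Then $zV\cap(T+W)=\Vect(ze,zy)$, so
\begin{equation}\label{good}
\varphi(z)\in\Vect(ze,zy)\pmod W\quad\text{for every good }z.
\end{equation}
Thus the subspaces $\{z:\varphi(z)\in W^+/W\}$ and $\{z:\varphi(z)+zy\in W^+/W\}$ cover the good vectors. If both were proper, Remark \ref{elem}(ii),(iii) and the Counting Lemma would give $\dim\widetilde W\geq n-3$. So, after subtracting a local map, we may assume that $\varphi(V)\subset L(e)$.

If $L(e)=\{0\}$ we are done. Otherwise write $L(e)=\K a$, $ze=f(z)a$ and $\varphi(z)=g(z)a$, with linear forms $f,g$. If $g\in\{0,f\}$, then $F$ is standard. If not, $g$ is non-zero on the hyperplane $H=\Ker f$. By \eqref{good}, the good vectors of $H$ lie in $\Ker g\cup J$, and $H\not\subset J$ by \eqref{tilde}. Remark \ref{elem} and the Counting Lemma give $\dim\widetilde W\geq n-3$ if $J=\{0\}$, and $\dim\widetilde W\geq n-4$ otherwise. Both contradict \eqref{tilde}.
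\end{proof}

This proves Theorems \ref{symhom}, \ref{symlin} and \ref{alt} for degenerate spaces.

\section{Vectors and planes of degree zero}\label{seczero}

\subsection{Vectors of degree zero}

\begin{prop}\label{vector}
Assume that $\dim W\leq2\nu-3$, and that $\dim W\leq2n-4$ in the symmetric case over $\F_2$. Let $X$ be a proper subspace of $V$, with $X=\{0\}$ if $\#\K\leq3$. Then some vector outside $X$ has degree $0$, or $Ve\subset W$ for some multiplier $e$.
\end{prop}

\begin{proof}
Suppose that $\deg\geq1$ outside $X$ and that all the subspaces $N(e)$ are proper. We shall use the fact that three non-zero tensors $z_i\otimes u_i$, with the $z_i$ pairwise non-collinear, are linearly dependent only if the $u_i$ are collinear.

\medskip\noindent\textbf{Case 1: alternating matrices.}
By the Counting Lemma, some $x\notin X$ has degree $1$. Write $R:=N(x)=\Vect(x,u)$. Let $Q\neq R$ be a plane through $x$ with $\deg Q\leq2$. Then $W\cap QV$ embeds into $Q\otimes(V/Q)$, and $Q$ has at least three lines outside $X$. By the above fact, $z(u+\lambda x)\in W$ for some $z\in Q\setminus\K x$ and some scalar $\lambda$. Hence $Q\subset N(u+\lambda x)$.

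The subspaces $N(u+\lambda x)$ include $R$, and by Remark \ref{elem}(i) they are independent modulo $R$. So they are covered by two proper subspaces $A,B$ with $A\cap B=R$. Over $\F_2$ we take $A=N(u)$ and $B=N(u+x)$. In $V/\K x$ we have $\deg\geq2$ outside the images of $A$ and $B$. If $\#\K>2$ or $A+B\neq V$, the Counting Lemma gives $\dim W\geq1+2(\nu-1)-1=2\nu-2$.

If $\#\K=2$ and $A+B=V$, then $\deg R\geq1+(n-2)=\nu$. For $z\notin A\cup B$, a non-zero product $zv\in W$ has $v\notin R+\K z$, so $z$ has positive degree in $V/R$. The Counting Lemma gives $\dim W\geq\nu+(\nu-2)$. In all cases we have a contradiction.

\medskip\noindent\textbf{Case 2: symmetric matrices, $\#\K>2$.}
Again some $x\notin X$ has degree $1$. In characteristic $2$, we claim that $x$ can be chosen so that $\ov W$ does not contain all squares of $\ov V=V/\K x$. Let $\tau=\dim(W\cap\Sigma)$. The intersection of $\ov W$ with the span of the squares has dimension $\tau+\deg^ax-1$, so we need $\tau+\deg^ax\leq n-1$. This is automatic if $\tau=0$. If $\tau\geq1$, apply the Counting Lemma to $W^a$ outside $X\cup N(\delta)$. With $d=1$ it gives $\tau\leq n-2$. With $d=2$ it gives a vector $x\notin X\cup N(\delta)$ with $\deg^ax=1$, hence with $\deg x=1$. The claim follows.

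Write $N(x)=\K u$. Let $Q=\Vect(x,z)$ be a plane with $\deg Q\leq2$ and $\ov z^2\notin\ov W$, so that $W\cap Q^{(2)}\subset\K xu$. There are three distinct vectors $z_i=z+\lambda_ix$ outside $X$, and non-zero products $z_iu_i\in W$. If $u\in Q$, two of the $z_i$ are not collinear with $u$. The corresponding $u_i$ then lie outside $Q$, and $\deg Q\geq3$. Hence $u\notin Q$ and $W\cap Q^{(2)}=\{0\}$.

By the fact on tensors, we may assume that $u_i=u+q_i$ with $q_i\in Q$. Then
$$z_iq_i-z_jq_j=z_iu_i-z_ju_j-(\lambda_i-\lambda_j)xu\in W\cap Q^{(2)}=\{0\}.$$
So $z_1q_1$ is divisible by $z_1$, $z_2$ and $z_3$. Therefore $q_1=0$ and $Q\subset N(u)$.

Thus every $\ov z\notin N(u)/\K x$ satisfies $\deg\ov z\geq2$ or $\ov z^2\in\ov W$. In characteristic $2$, the second condition defines a proper subspace and $\#\K\geq4$. In every characteristic, the Counting Lemma gives $\dim W\geq2n-2$, a contradiction.

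\medskip\noindent\textbf{Case 3: symmetric matrices, $\#\K=2$.}
We prove that $\dim W\geq2n-3$. The Counting Lemma for $W^a$ gives $x\notin N(\delta)$ with $\deg^ax\leq1$. Then $N(x)=\K u$ with $u\notin\K x$, and $R:=N^a(x)=\Vect(x,u)$. Put $A=N(u)$ and $B=N(\delta+x+u)$, so that $x\in A$ and $R\subset B$.

Let $Q$ be a plane through $x$ with $\deg Q\leq2$. Choose a non-zero element of $W\cap tV$ for each non-zero $t\in Q$. A linear relation between these three elements yields a non-zero linear map $\psi:Q\to W$ with $\psi(t)\in tV$ for all $t$. It corresponds to a range-compatible map on $\Mats_2(\K)\coprod\Mat_{2,n-2}(\K)$. Hence $\psi(t)=te$ for some multiplier $e$, and $Q\subset N(e)$. As $xe\in\K xu$, we have $e\in\{u,\delta+x+u,\delta+x\}$. Moreover $N(\delta+x)\subset R$. So $Q\subset A$ or $Q\subset B$.

If $A+B\neq V$, Lemma \ref{count2}(c) in $V/\K x$ gives $\dim W\geq1+(2n-4)$. If $A+\K u=V$, then $\deg u=n-1$ and every non-zero vector of $V/\K u$ has a representative outside $N(u)$. Lemma \ref{count2}(a) then gives $\dim W\geq(n-1)+(n-2)$.

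We may now assume that $A+B=V$ and that $A':=A+\K u$ is proper. We have $A'\subset N^a(u)$, $B\subset N^a(u+x)$ and $N^a(u)\cap N^a(u+x)=R$. So both inclusions are equalities, $V/R=A'/R\oplus B/R$, and $\deg^aR\geq n-1$. Let $z\notin A'\cup B$.

Suppose that $W\cap\Sigma\neq\{0\}$. Replacing $z$ with $z+x$ if necessary, we have $z^2\notin W$, so $\deg^az\geq1$. As in Case 1, $\deg^a\ov z\geq1$ in $V/R$. The Counting Lemma gives $\dim W\geq1+(n-1)+(n-3)$.

Suppose finally that $W\cap\Sigma=\{0\}$, so that $W\cap(xV+\Sigma)=\K xu$. The plane $Q=\Vect(x,z)$ has degree at least $3$. Let $w\in W\cap QV$ have zero image in $\Lambda^2(V/R)$. Then $w\equiv\lambda z^2+\mu zu$ modulo $xV$ for some scalars $\lambda,\mu$. Write $z=a+b$ with $a\in A$ and $b\in B$. The element $w'=au+b(b+x+u)$ of $W$ is congruent to $zu+b^2$ modulo $xV$. Thus $w+\mu w'\in W\cap(xV+\Sigma)=\K xu$, which gives $\lambda z+\mu b\in\K x$. None of $z,a,b$ lies in $\K x$, so $\lambda=\mu=0$ and $w\in\K xu$. Therefore $\deg^a\ov z\geq2$ in $V/R$. This forces $n\geq5$, and the Counting Lemma gives $\dim W\geq(n-1)+2(n-3)-1\geq2n-3$.
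\end{proof}

\subsection{Planes of degree zero}

\begin{prop}\label{plane}
Assume that $\calS$ is non-degenerate, $\nu\geq4$ and $c\leq2\nu-5$. In the symmetric case over $\F_2$, assume that $n\geq5$ and $c\leq2n-6$. Then some plane has degree $0$.
\end{prop}

\begin{proof}
Suppose not. For each vector $x$ of degree $0$, Proposition \ref{vector} in $V/\K x$ gives a multiplier $e_x\notin\K x$ with $L(e_x)\subset L(x)$. By the same proposition in $V$, we can fix such a vector $x$. Put $e=e_x$.

Let $x'$ be a vector of degree $0$ such that $Q=\Vect(x,x')$ is a plane of degree $1$ and $e\notin Q$. Put $e'=e_{x'}$. The spaces $L(x)$ and $L(x')$ have dimension $\nu$ and their sum has dimension $2\nu-2$, so their intersection has dimension $2$. In particular $e'\notin Q$, as otherwise $L(x)\subset L(x')$.

In $\ov V=V/Q$, the space $\ov W$ has dimension $c-1$ and includes $\ov V\ov e+\ov V\,\ov{e'}$. For two non-proportional multipliers, such a sum has dimension at least $2(\nu-2)-1$, or at least $2(n-2)-2$ in the symmetric case over $\F_2$. This exceeds $c-1$. So $\ov e$ and $\ov{e'}$ are proportional. After scaling $e'$ and adding a multiple of $x'$ to it, we have $e'=e+\lambda x$ for some scalar $\lambda$ (with $\lambda=0$ if $e=\delta$ and $\#\K>2$). Then $L(e')\subset L(x)\cap L(x')$, and equality holds because $\calS$ is non-degenerate. Hence
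$$\dim L(e')=2\quad\text{and}\quad x'\in Y(e'):=\{v\in V:xv\in L(e')\}.$$
The image of $Y(e')$ in $V/\K x$ has dimension at most $2$, and it contains the class of $e$ if $e\in V$.

Since $\deg x=0$, the subspaces $N(e+\lambda x)$ meet pairwise in $\{0\}$, and they are independent in the symmetric case. Those for which $\dim L(e+\lambda x)=2$ have dimension $n-2$. So there is at most one possible $e'$ if $n\geq5$. There are at most two if $n=4$, which happens only in the symmetric case with $\#\K>2$.

Finally, a plane $\Vect(x,z)$ of degree $1$ contains a vector $x'\notin\K x$ of degree $0$, unless its equation is divisible by every vector of $z+\K x$. This can occur only in the symmetric case over $\F_2$, with $z(z+x)\in W$, that is, $z\in N(\delta+x)$.

We now apply the counting results in $V/\K x$. If $n\geq5$, outside the symmetric case over $\F_2$, the vectors of degree at most $1$ lie in a proper subspace, so $c\geq2\nu-3$. In the symmetric case over $\F_2$, we must add the proper subspace $N(\delta+x)/\K x$, whose vectors have their squares in the image of $W$. Lemma \ref{count2}(d) then gives $c\geq2n-5$. If $n=4$, those vectors lie in two proper subspaces, so $c\geq5$ when $\#\K\geq4$. If $n=4$ and $\#\K=3$, the complement of two proper subspaces of $\F_3^3$ includes at least six lines, each carrying a subspace of dimension at least $2$ of the image of $W$. These give at least $6\cdot8/2=24$ non-zero products. Among these lines, three span a plane $\Pi$. If $c\leq3$, the corresponding three subspaces meet pairwise, so the image of $W$ equals $\Pi^{(2)}$. But $\Pi^{(2)}$ contains only $20$ non-zero products. Every case is thus contradictory.
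\end{proof}

\begin{cor}\label{span}
Assume that $\#\K\geq4$ and $c\leq2\nu-5$. If a non-zero vector $x$ lies in a plane of degree $0$, then the planes of degree $0$ through $x$ span $V$.
\end{cor}

\begin{proof}
The space $\ov V=V/\K x$ has a vector of degree $0$, so $\ov W$ includes no space $\ov Ve$. By Proposition \ref{vector}, its vectors of degree $0$ lie in no proper subspace.
\end{proof}

\section{Range-compatible homomorphisms on large spaces of symmetric matrices}\label{secsym}

In this section $\calS$ is a non-degenerate subspace of $\Mats_n(\K)$ with $c\leq2n-4$. By Theorem \ref{known} we may assume that $n\geq3$.

\subsection{A basic lemma}

\begin{lemma}\label{basic}
Assume that $\#\K>2$. Let $\deg x=0$, and let $Q=\Vect(x,z)$ be a plane with $W\cap QV=\K w$.
\begin{enumerate}[(a)]
\item Assume that $F$ is linear, $\varphi(x)=0$ and $\varphi(z)\neq0$. Then $w\neq0$. If $\#\K>3$, then $w\in Q^{(2)}$ and $w$ is not a product of two non-collinear vectors. If $\#\K=3$, then $z^2\in W+xV$, or $\varphi(t)=\pm(t^2-x^2)$ for some $t\in z+\K x$.
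\item Assume that $\car\K\neq2$, $\varphi(x)$ is non-linear and $z^2\notin W+xV$. Then, up to scaling, $w=tu$ or $w=tu-x^2$, with $t\in Q\setminus\K x$ and $u\notin Q$. For any such expression, there is a non-linear homomorphism $\alpha:\K\to\K$ such that $\varphi(x)$ differs from $s\mapsto\alpha(s(xu))$ by a linear form. If $w=tu-x^2$, then $\car\K=3$, and $\alpha$ can be chosen so that $\alpha(\lambda^3a)=\lambda\alpha(a)$ for all $\lambda,a$ and $\varphi(t)$ differs from $s\mapsto\alpha(s(t^2))$ by a linear form.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Section \ref{planes}. If $w$ is a non-zero element of $Q^{(2)}$, or if we are in case (P4) with $t\in\K x$, then $z^2\in W+xV$. In case (P4) with $t\notin\K x$, we take $y=x$. In case (P4), the map induced by $F$ on the displayed block has entries $f_0(a_0)+f_1(a_1)+f_2(a_2)$ and $g_1(a_1)+g_2(a_2)+g_3(a_3)$, with additive $f_i,g_i$. The matrices with $a_i=\lambda^ia$ give
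\begin{equation}\label{hankel}
g_1(\lambda a)+g_2(\lambda^2a)+g_3(\lambda^3a)=\lambda\bigl(f_0(a)+f_1(\lambda a)+f_2(\lambda^2a)\bigr).
\end{equation}

(a) Since $\deg x=0$, the map induced on $\calS_{|Q}$ is not local. This rules out (P1), (P2) and (P3). It also rules out a product of two non-collinear vectors of $Q$, for which $\calS_{|Q}$ splits into single columns. In case (P4), identify the $f_i,g_i$ with scalars. If $\#\K>3$, then \eqref{hankel} gives $g_{i+1}=f_i$, so the induced map is local. If $\#\K=3$ and $y=x$, then $\varphi(x)=0$ shows that the $g_i$ and the contribution of the other columns vanish. Now \eqref{hankel} gives $f_1=0$ and $f_2=-f_0$, so $\varphi(t)=f_0(t^2-x^2)$. We replace $t$ with $-t$ if needed.

(b) In cases (P1) and (P2) the induced map is local. In case (P3) we have $t\notin\K x$, and the statement follows by splitting. Consider case (P4) with $y=x$. The even part of \eqref{hankel} in $\lambda$ reads $g_2(\lambda^2a)=\lambda f_1(\lambda a)$, so $g_2=f_1$ is linear. The second difference of the odd part, at $\lambda-1,\lambda,\lambda+1$, gives $3g_3(\lambda a)-2f_2(\lambda a)=\lambda f_2(a)$. With $\lambda=1$ we get $3g_3=3f_2$, and then $f_2$ is linear. Put $\alpha=g_3-f_2$. Then $3\alpha=0$, and \eqref{hankel} becomes
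$$g_1(\lambda a)+\alpha(\lambda^3a)=\lambda f_0(a).$$
If $\car\K\neq3$, all these maps are linear, which is excluded. So $\car\K=3$. We have $f_0=g_1+\alpha$, and
$$D_\lambda(a):=g_1(\lambda a)-\lambda g_1(a)=\lambda\alpha(a)-\alpha(\lambda^3a).$$
Computing $D_{\lambda^2}(a)-\lambda D_\lambda(a)$ from each expression gives $D_\lambda(\lambda a)=D_\lambda(\lambda^3a)$. Hence $D_\lambda=0$ for $\lambda\notin\F_3$, and this is trivial for $\lambda\in\F_3$. So $g_1$ is linear and $\alpha$ has the required properties.
\end{proof}

\subsection{Proof of Theorems \ref{symhom} and \ref{symlin} in characteristic not $2$}

We prove that $F$ is local. Given a vector $x$ of degree $0$, put $\ov V=V/\K x$ and
$$\Omega:=\{z\in\ov V\setminus\{0\}:\ \deg z\leq1\text{ and }z^2\notin\ov W\}.$$
As $c<2(n-1)-1$, the Counting Lemma shows that $\Omega$ lies in no thin subset of $\ov V$.

\begin{step}
The map $F$ is linear.
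\end{step}

\begin{proof}
Suppose not. Then $\K$ is not prime, so $\#\K\geq9$. The vectors $x$ for which $\varphi(x)$ is linear form a proper subspace. By Proposition \ref{vector}, we can choose $x$ of degree $0$ outside it. Lemma \ref{basic}(b) applies to the plane above each vector of $\Omega$. With its notation,
$$\{s\in\calS:\forall\lambda\in\K,\ \varphi(x)(\lambda s)=\lambda\varphi(x)(s)\}=\{s\in\calS:s(xu)=0\}.$$
So the line $\K u$ does not depend on the plane. We fix $u$, and rescale $t$ in each plane accordingly. The image $A$ of $N(u)$ in $\ov V$ is proper, as $\calS$ is non-degenerate. Let $D$ be the set of vectors $t$ obtained from the planes with equation $tu-x^2$. Every vector of $\Omega\setminus A$ is collinear with the class of an element of $D$. The map $\alpha$ is the same for all $t\in D$, since no non-zero linear map satisfies $\alpha(\lambda^3a)=\lambda\alpha(a)$ identically.

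We claim that a plane of $\ov V$ contains at most three classes of elements of $D$. The subspace $\{t:tu\in W+\K x^2\}$ meets $\K x$ trivially, and $D$ lies in an affine hyperplane of it that misses $0$. If the claim failed, $D$ would thus contain four distinct points $t_\lambda=t_0+\lambda h$, among them $t_0$ and $t_1$. From $\varphi(t_\lambda)=(1-\lambda)\varphi(t_0)+\lambda\varphi(t_1)$ we see that
$$s\mapsto\alpha\bigl(s(t_\lambda^2-(1-\lambda^3)t_0^2-\lambda^3t_1^2)\bigr)$$
is linear. Since $\alpha$ is not, $t_\lambda^2-(1-\lambda^3)t_0^2-\lambda^3t_1^2\in W$ for four values of $\lambda$. The coefficient of $\lambda$ in this cubic polynomial gives $t_0h\in W$. This is absurd, because the only equation carried by $\Vect(x,t_0)$ is $t_0u-x^2$, which is not divisible by $t_0$.

Hence each plane not included in $A$ has at most four lines in $A\cup\Omega$. So $A\cup\Omega$ is thin, a contradiction.
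\end{proof}

Now choose any $x$ of degree $0$, and subtract a local map so that $\varphi(x)=0$. Assume that $\varphi\neq0$, and put $P=\Ker\varphi/\K x$. If $\#\K>3$, Lemma \ref{basic}(a) gives $\Omega\subset P$, a contradiction. So $\K=\F_3$ and $n\geq4$. Let $\ov\varphi:\ov V\to\ov V^{(2)}/\ov W$ be induced by $\varphi$. By Lemma \ref{basic}(a),
\begin{equation}\label{sq}
z^2\in\K\ov\varphi(z)\quad\text{for all }z\in\ov V\setminus P\text{ with }\deg z\leq1.
\end{equation}
Choose $z_0\in\Omega\setminus P$. Then $\deg z_0=1$ and $\ov\varphi(z_0)\neq0$.

\begin{step}
One has $n=c=4$.
\end{step}

\begin{proof}
Let $\Pi$ be a plane of $\ov V$ through $z_0$ with $\ov W\cap\Pi^{(2)}=\{0\}$, and put $r=\dim\ov\varphi(\Pi)\in\{1,2\}$. The squares of any three lines of $\Pi$ are independent modulo $\ov W$. By \eqref{sq}, at most $r$ lines of $\Pi$ outside $P$ have degree at most $1$. At most $2-r$ lines of $\Pi$ lie in $P$. So two of its four lines have degree at least $2$. As their product is not in $\ov W$, we get $\deg\Pi\geq4$.

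It follows that, in $\ov V/\K z_0$, every vector outside the image of the line $N(z_0)$ has degree at least $3$ or has its square in the image of $W$. The Counting Lemma gives $c\geq1+3(n-2)-3$. Since $c\leq2n-4$ and $n\geq4$, we get $n=c=4$.
\end{proof}

\begin{step}
The case $n=c=4$ does not occur.
\end{step}

\begin{proof}
The space $\ov V^{(2)}/\ov W$ has dimension $2$. In it, $z^2$ and $\ov\varphi(z)$ are always linearly dependent. This follows from \eqref{sq} if $\deg z\leq1$, and otherwise both lie in the image of $z\ov V$, which has dimension at most $1$. Write them in coordinates as $(q_1(z),q_2(z))$ and $(l_1(z),l_2(z))$. The cubic form $q_1l_2-q_2l_1$ vanishes on $\F_3^3$, hence is the zero polynomial. As $q_1,q_2$ are independent and $\ov\varphi\neq0$, the forms $l_1,l_2$ are independent, and $q_i=\gamma l_i$ for some non-zero linear form $\gamma$. Thus, modulo $\ov W$,
\begin{equation}\label{polar}
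2zz'=\gamma(z)\ov\varphi(z')+\gamma(z')\ov\varphi(z)\qquad(z,z'\in\ov V).
\end{equation}
All points of the affine plane $\gamma=1$ therefore have degree $1$, and all but at most one lie in $\Omega\setminus P$. Each of the latter has a lift $t\in V$ with $\varphi(t)=t^2-x^2$: this is Lemma \ref{basic}(a), the sign being fixed by \eqref{polar}.

Let $h\in\Ker\gamma\setminus\{0\}$. Two affine lines with direction $h$ in that affine plane avoid the exceptional point. On either of them, the three lifts can be written $t+\lambda h'+\lambda^2\beta x$ for $\lambda\in\F_3$, where $h'$ lifts $h$ and $\beta\in\F_3$. Summing the values of $\varphi$ gives
$$2h'^2+\beta tx+2\beta^2x^2\in W.$$
The elements obtained from the two lines are congruent modulo $xV$, hence equal. The two vectors $t$ are independent modulo $\Vect(x,h')$, so both scalars $\beta$ vanish. Thus $h'^2\in W$ and $\varphi(h')=2th'$.

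Let $G\subset V$ be the preimage of $\Ker\gamma$. Since $h$ was arbitrary, every element of $(\Ker\gamma)^{(2)}$ lifts to $W\cap G^{(2)}$. As $\deg x=0$, it follows that $W\cap(G^{(2)}+xV)\subset G^{(2)}$. Now take $h$ with $\ov\varphi(h)\neq0$, and write $\varphi(h'+x)=(h'+x)v$. Then $\ov\varphi(h)=h\ov v$, and \eqref{polar} gives $\gamma(\ov v)=2$. So $v-2t\in G$ and $v\notin G$. The element
$$(h'+x)v-2th'=h'(v-2t)+xv$$
lies in $W\cap(G^{(2)}+xV)$ but not in $G^{(2)}$, a contradiction.
\end{proof}

Hence $\varphi=0$. This proves Theorem \ref{symhom}(a), and Theorem \ref{symlin} in characteristic not $2$.

\subsection{Proof of Theorems \ref{symhom} and \ref{symlin} in characteristic $2$ when $\#\K>2$}

\begin{proof}[Proof of Theorem \ref{symlin}]
Choose $x$ of degree $0$ and subtract a local map so that $\varphi(x)=0$. Suppose that $P=\Ker\varphi/\K x$ is a proper subspace of $\ov V=V/\K x$. By Lemma \ref{basic}(a), a vector outside $P$ of degree at most $1$ has its square in $\ov W$. The union of two proper subspaces is thin, so the Counting Lemma shows that $\ov W$ contains all squares. Hence $\dim\ov W^a\leq n-3$.

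Identify $\ov V$ with a complement of $\K x$ in $V$. For each $z\in\ov V$, the space $W$ has a unique element of the form
$$w(z)=z^2+x\theta(z)+\beta(z)x^2,\qquad\theta(z)\in\ov V,\ \beta(z)\in\K.$$
The maps $\theta$ and $\beta$ are additive, and $\theta(\lambda z)=\lambda^2\theta(z)$. Moreover $\theta\neq0$, as otherwise $\dim L(\delta)\leq1$. Let $X$ be the union of $P$, of $\Ker\theta$, and of the set of vectors of degree at most $1$. By Lemma \ref{basic}(a), if $z\in X\setminus(P\cup\Ker\theta)$, then $\theta(z)\in\K z$ and $w(z)$ is irreducible.

Let $\Pi=\Vect(a,b)$ be a plane included in neither $P$ nor $\Ker\theta$. Such planes exist. For $z=\lambda a+\mu b$, the expression $\theta(z)\wedge z$ is a cubic form in $(\lambda,\mu)$ with coefficients $\theta(a)\wedge a$, $\theta(a)\wedge b$, $\theta(b)\wedge a$ and $\theta(b)\wedge b$, which are not all zero. So it vanishes on at most three lines, and $X$ includes at most four lines of $\Pi$.

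If $\#\K=4$, then $X$ includes at most three. Indeed, suppose that the cubic vanishes on three lines, spanned by $a$, $b$ and $a+b$. Then $\theta$ multiplies these three vectors by the same scalar $\kappa\neq0$. The three values of $\beta/\kappa^2$ have sum zero, so one of them lies in the index $2$ subgroup $\{\lambda^2+\lambda:\lambda\in\K\}$. The corresponding $w(z)$ is reducible, so $z$ belongs to $X$ only if it belongs to $P$.

Thus $X$ is thin for $\ov W^a$. As $\deg^a\geq1$ outside $X$, the Counting Lemma gives $\dim\ov W^a\geq n-2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symhom}(b)]
By Theorem \ref{known} we may assume that $n\geq4$. Proposition \ref{plane} gives a non-zero vector $x$ that lies in a plane of degree $0$. On each such plane $Q$ through $x$, case (P1) gives
$$\varphi(z):s\mapsto s(zv_Q)+\alpha_Q(s(x_z)),\qquad x_z:=z^2,\quad z\in Q,$$
with $v_Q\in V$ and $\alpha_Q$ root-linear. Since $\deg x=0$ and $\#\K>2$, the map $\varphi(x)$ determines $\alpha_Q$ and $v_Q$. So they do not depend on $Q$. By Corollary \ref{span}, the formula holds for all $z\in V$, and $F$ is standard.
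\end{proof}

\subsection{Proof of Theorem \ref{symhom} when $\#\K=2$}

By Theorem \ref{known} we may assume that $n\geq5$. Take a plane $P$ of degree $0$, by Proposition \ref{plane}. After subtracting a standard map, $\varphi$ vanishes on $P$. Suppose that $\varphi\neq0$.

Put $\ov V=V/P$, $m=n-2\geq3$ and $X=\Ker\varphi/P$, so that $\dim\ov W\leq2m-2$. All the following notions refer to $\ov V$. Let $\ov\varphi:\ov V\to\ov V^{(2)}/\ov W$ be induced by $\varphi$. By Lemma \ref{four}, every $z\notin X$ has degree at least $2$, and $\ov\varphi(z)=z^2$ if the degree is $2$. So equality holds in Lemma \ref{count2}(c). Hence $\dim X\geq2$, and $\ov\varphi(z)=z^2\neq0$ for every non-full $z\notin X$. For a full vector $z$ we have $\ov\varphi(z)\in\K z^2$, because $z\ov V\subset\K z^2+\ov W$.

Therefore $\ov V$ is the union of the two subspaces $\Ker\ov\varphi$ and $\{z:\ov\varphi(z)=z^2\}$, and it equals one of them.

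\medskip\noindent\textbf{Case 1: $\ov\varphi=0$.}
All vectors outside $X$ are full, so $m=3$ by Lemma \ref{count2}(b). If one of them had degree $2$, it would satisfy $z^2\in\ov W$, and fullness would give $N(z)=\ov V$. So they all have degree $3$, and $\dim\ov W=6>2m-2$.

\medskip\noindent\textbf{Case 2: $\ov\varphi(z)=z^2$ for all $z$.}
Then $X\subset N(\delta)$. If $N(\delta)=\ov V$, then $\deg^a\geq1$ outside $X$, so $\dim\ov W\geq m+(m-1)$. Otherwise $\deg^a\geq2$ outside $N(\delta)$, so $\dim\ov W\geq2+(2m-3)$.

\medskip
Both cases are impossible. This completes the proof of Theorem \ref{symhom}.

\section{Range-compatible homomorphisms on large spaces of alternating matrices}\label{secalt}

Here $\calS$ is a non-degenerate subspace of $\Mata_n(\K)$ that satisfies the relevant bound of Theorem \ref{alt}. We prove that $F$ is local. Let $x$ have degree $0$. Every plane $Q$ through $x$ satisfies $W\cap Q^{(2)}=\{0\}$. So, if $\deg Q\leq1$, we are in case (P1), (P2) or (P3). Moreover $c<2(\nu-1)-1$, so the Counting Lemma in $V/\K x$ gives:
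\begin{quote}
$(\ast)$ If $\#\K>2$, the planes of degree at most $1$ through $x$ are not covered by two proper subspaces that contain $x$.
\end{quote}

\subsection{Linear maps when $\#\K>2$}\label{altlin}

Choose $x$ of degree $0$, by Proposition \ref{vector}, and subtract a local map so that $\varphi(x)=0$. On a plane of degree at most $1$ through $x$, the induced map is local, say $\varphi(z)=zv$. As $xv\in W$, we have $v\in\K x$. So the plane lies in the kernel of $z\mapsto\varphi(z)-\lambda zx$ for some $\lambda$. These kernels are independent modulo $\K x$, by Remark \ref{elem}(i). By $(\ast)$, one of them equals $V$, and $F$ is local.

\subsection{Homomorphisms when $\#\K>2$}

By Section \ref{altlin}, it suffices to show that $F$ is linear.

Assume first that $\car\K\neq2$ and that $F$ is not linear. Then $\#\K\geq9$, and Proposition \ref{vector} gives $x$ of degree $0$ with $\varphi(x)$ non-linear. The set
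$$\mathcal T=\{s\in\calS:\forall\lambda\in\K,\ \varphi(x)(\lambda s)=\lambda\varphi(x)(s)\}$$
is a proper linear subspace of $\calS$ that includes $\calS_x$. So there is a vector $u\notin\K x$ with $s(xu)=0$ for all $s\in\mathcal T$. Put $R=\Vect(x,u)$.

Let $Q=\Vect(x,z)$ be a plane of degree at most $1$. In cases (P1) and (P2), $\mathcal T$ contains every $s$ with $s(xz)=0$, whence $Q=R$. In case (P3), with equation $tv$, it contains every $s$ with $s(xz)=s(xv)=0$, whence $u\in Q+\K v$. Then $Q=R$, or $t(u+\lambda x)\in W$ for some $\lambda$. In every case $Q$ lies in one of the subspaces $N(u+\lambda x)+\K x$. These are proper, since $\calS$ is non-degenerate. They are independent modulo $R$: apply Remark \ref{elem}(i) to the maps $z\mapsto zu$ and $z\mapsto zx$ from $V/R$ to $V^{(2)}/(W+\K xu)$. This contradicts $(\ast)$.

Assume now that $\car\K=2$, so that $c\leq2\nu-5$. By Theorem \ref{known} we may assume that $\nu\geq4$. Let $x\neq0$ lie in a plane of degree $0$. By Corollary \ref{span}, it lies in two distinct such planes $\Vect(x,z)$ and $\Vect(x,z')$. By case (P1), $\varphi(x)$ is linear on the two distinct hyperplanes $s(xz)=0$ and $s(xz')=0$ of $\calS$, hence on $\calS$. Such vectors $x$ span $V$, by Proposition \ref{plane} and Corollary \ref{span}. So $F$ is linear.

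\subsection{The case $\#\K=2$}

Here $c\leq2\nu-5$, and by Theorem \ref{known} we may assume that $n\geq5$. Suppose that $F$ is not local. Take a plane $P$ of degree $0$, and subtract a local map so that $\varphi$ vanishes on $P$. Let $\omega$ span $P^{(2)}$. For $y\in P$, put
$$Z_y=\{z\in V:\varphi(z)+zy\in\K\omega\pmod W\}.$$

We first show that $Z_y=V$ for some $y\neq0$, and that $\Ker\varphi=P$. Since $\deg P=0$, the space $(V/P)\otimes P$ embeds into $V^{(2)}/(W+\K\omega)$. Hence the four subspaces $Z_y/P$ meet pairwise in $\{0\}$. They are even independent: a relation $\sum_yz_y=0$ gives $\sum_yz_y\otimes y=0$, so the three $z_y$ with $y\neq0$ are equal, and therefore zero.

By Lemma \ref{four}, every vector of degree at most $2$ in $V/P$ lies in $\Ker\varphi/P\subset Z_0/P$, or in some $Z_y/P$ with $y\neq0$. These vectors lie in no thin set. Otherwise some vector would have degree at least $3$, so $\nu-2\geq3$, and the Counting Lemma would give $c\geq3(\nu-2)-3\geq2\nu-4$. Therefore $Z_y=V$ for some $y$. We cannot have $y=0$, for then they would all lie in the proper subspace $\Ker\varphi/P$. So $y\neq0$, $Z_0=P$ and $\Ker\varphi=P$. This argument applies to any non-local $F$ and any plane of degree $0$ on which $\varphi$ vanishes.

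Write $P=\Vect(x,y)$ and $\varphi'(z):=\varphi(z)+zy=l(z)\omega$, where $l$ is a linear form with $l(x)=1$ and $l(y)=0$. The map $\varphi'$ also corresponds to a non-local range-compatible map. Choose $z\notin P$ with $\deg\ov z\leq2$ and $l(z)=0$, and put $Q=P+\K z$. By range-compatibility, $W$ contains elements
$$w_1=\omega+(z+x)v_1\quad\text{and}\quad w_2=\omega+(z+x+y)v_2.$$
They are non-zero. They are distinct, as otherwise they would lie in $W\cap Q^{(2)}\subset W\cap PV=\{0\}$. So they form a basis of $W\cap QV$. As $\deg P=0$, the vectors $v_1,v_2$ are independent modulo $Q$.

Put $P'=\Vect(y,z)$. Modulo $P'V$, the elements $w_1,w_2$ become $xv_1,xv_2$, which are independent. So $\deg P'=0$. Since $\varphi'$ vanishes on $P'$, the first part of the argument gives $\Ker\varphi'=P'$. But $\Ker\varphi'=\Ker l$ has dimension $n-1>2$. This contradiction completes the proof of Theorem \ref{alt}.

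\end{document}
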